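\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\HH}{\mathrm H}
\newcommand{\Sy}{\mathrm S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cW}{\mathcal W}
\newcommand{\m}{\mathfrak m}
\newcommand{\fS}{\mathfrak S}
\newcommand{\Ln}{L^{[n]}}
\newcommand{\Tsm}{T_{\mathrm{sm}}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\pf}[1]{\par\medskip\noindent{\bf #1:}\ }
\newcommand{\eop}{\hfill$\Box$\par\medskip}

\begin{document}
\title{Sections of tensor powers of the tautological bundle\\ on the Hilbert scheme of points in any dimension}
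\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} {\small Danila computed the global sections of the $k$-th tensor and symmetric powers of a tautological bundle on the Hilbert scheme of $n\ge k$ points of a surface. Her formulas extend to the smoothable component in every dimension $d$, and we study them on the whole reduced Hilbert scheme. For $d\ge4$ the tensor formula is valid for all line bundles and all $k\le n$ exactly when $n\le7$. The symmetric formula is valid on every threefold for all $n$, and for $d\ge6$ exactly when $n\le13$. We compute the first extra sections in both cases. On a rationally connected variety of any dimension, both formulas hold for large $n$.}

\bigskip

Let $X$ be a smooth connected complex projective variety of dimension $d\ge1$, let $L$ be a line bundle on $X$, and let $n\ge1$. The Hilbert scheme $X^{[n]}$ of subschemes of length $n$ is smooth and irreducible if $d\le2$ or $n\le3$. In general it is neither irreducible nor reduced. We put $T=X^{[n]}_{\red}$ and write $\Tsm\subset T$ for the closure of the set of reduced subschemes. The points of $\Tsm$ are the \emph{smoothable} subschemes.

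Let $Z\subset T\times X$ be the universal family, with projections $\pi$ to $T$ and $p$ to $X$. The tautological bundle $\Ln=\pi_*p^*L$ has fibre $\HH^0(\xi,L)$ at $\xi$. A section of $(\Ln)^{\otimes k}$ is the same as a section of $p^*L^{\boxtimes k}$ on the fibre product $(Z/T)^k\subset T\times X^k$. This gives an $\fS_k$-equivariant map
\begin{equation}\label{eq:main}
p^*:\HH^0(X,L)^{\otimes k}\longrightarrow \HH^0(T,(\Ln)^{\otimes k}),
\end{equation}
and, on invariants, a map
\begin{equation}\label{eq:sym}
\Sy^k\HH^0(X,L)\longrightarrow \HH^0(T,\Sy^k\Ln).
\end{equation}
Danila \cite{D} proved that both are isomorphisms when $d=2$ and $n\ge k$. We remove the hypothesis $d=2$. Denote by $N_{n,k}(L)$ the space of sections of $(\Ln)^{\otimes k}$ on $T$ which vanish on $\Tsm$.

\begin{thm}\label{th:sm}
If $n\ge k\ge0$, then \eqref{eq:main} induces an isomorphism
$\HH^0(X,L)^{\otimes k}\simeq\HH^0(\Tsm,(\Ln)^{\otimes k})$. Hence, as representations of $\fS_k$,
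\[
\HH^0(T,(\Ln)^{\otimes k})=\HH^0(X,L)^{\otimes k}\oplus N_{n,k}(L).
\]
\end{thm}

Our main results concern the second summand. We write $\Omega$ for the cotangent bundle of $X$, $\Sy^\lambda$ for a Schur functor, and $[2,2,2]$ for the five-dimensional irreducible representation of $\fS_6$ with this partition. ``Large'' means a sufficiently high power of a given ample line bundle, with $n$ and $k$ fixed.

\begin{thm}\label{th:tens}
{\rm(i)} $N_{n,k}(L)=0$ if $n\le7$, or if $n=8$ and $k\le5$. Moreover
\[
N_{8,6}(L)\simeq\HH^0(X,\Sy^{(3,3,3,3)}\Omega\otimes L^6)\otimes[2,2,2].
\]

{\rm(ii)} If $d\ge4$, $n\ge8$ and $n-2\lfloor n/8\rfloor\le k\le n$, then $N_{n,k}(L)\ne0$ for $L$ large.

{\rm(iii)} If $d\ge4$, $k=n\ge8$ and $L$ is large, then \eqref{eq:main} also fails to be surjective when $T$ is replaced by $X^{[n]}$ with its natural scheme structure.
\end{thm}

\begin{thm}\label{th:sym}
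{\rm(i)} $N_{n,k}(L)^{\fS_k}=0$ if $d\le3$, or if $n\le13$, or if $n=14$ and $k\le9$. Moreover
\[
N_{14,10}(L)^{\fS_{10}}\simeq\HH^0(X,\Sy^{(5,5,5,5,5,5)}\Omega\otimes L^{10}).
\]

{\rm(ii)} If $d\ge6$, $n\ge14$ and $n-4\lfloor n/14\rfloor\le k\le n$, then $N_{n,k}(L)^{\fS_k}\ne0$ for $L$ large.
\end{thm}

\begin{thm}\label{th:rc}
Let $w\ge0$ be an integer such that $\HH^0(X,\Omega^{\otimes v}\otimes L^q)=0$ for all $v>w$ and $1\le q\le k$. Put $b=\binom{w+d}{d}$. Then \eqref{eq:main} is an isomorphism for
\[
n\ge k\binom{b+d-1}{d}.
\]
If $X$ is rationally connected, such a $w$ exists for every $L$ and every $k$.
\end{thm}

\begin{cor}\label{cor:main}
Fix $X$ and $n$. If $d\ge4$, the map \eqref{eq:main} is an isomorphism for all $L$ and all $k\le n$ if and only if $n\le7$. The map \eqref{eq:sym} is an isomorphism for all $L$ and all $k\le n$ whenever $d\le3$. If $d\ge6$, it is so if and only if $n\le13$.
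\end{cor}

\pf{Proof of Corollary \ref{cor:main}} By Theorem \ref{th:sm} both maps are injective, with cokernels $N_{n,k}(L)$ and $N_{n,k}(L)^{\fS_k}$. Apply Theorems \ref{th:tens} and \ref{th:sym}.\eop

For example, take $X=\PP^4$, $L=\cO(3)$ and $k=6$. The map \eqref{eq:main} is bijective for $n=6$ and $n=7$, has a cokernel of dimension $175$ for $n=8$, and is bijective again for large $n$. Remark \ref{rem:open} lists the cases left open, and Remark \ref{rem:lit} discusses earlier work.

\medskip

The extra sections come from an identity of Cayley--Hamilton type which holds for smoothable algebras but not for all algebras. Its coefficients involve a characteristic polynomial, and this allows it to have fewer than $n$ tensor factors. The vanishing statements come from restricting a section to smaller subschemes and, for Theorem \ref{th:rc}, from a lower bound on its weight under dilation of local coordinates.

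Call a subscheme \emph{punctual} if it is supported at one point. We use the following known facts.
\begin{itemize}
\item[(F1)] Smoothability of a finite subscheme of a smooth variety depends only on its algebra, and a disjoint union of smoothable schemes is smoothable \cite{BJ}. Monomial ideals are smoothable. So are Gorenstein algebras of embedding dimension at most $3$ \cite[Cor.~2.6]{CN}.
\item[(F2)] A non-smoothable algebra of length at most $8$ is local with Hilbert function $(1,4,3)$. Algebras with this Hilbert function correspond to surjections $\Sy^2\C^4\to\C^3$. The smoothable ones form an irreducible hypersurface of degree $6$, given by a Pfaffian \cite[Thms.~1.1 and 1.3]{CEVV}.
\item[(F3)] A non-smoothable Gorenstein algebra of length at most $14$ is local with Hilbert function $(1,6,6,1)$ \cite{CJN}. Gorenstein algebras with this Hilbert function are the apolar algebras of the polynomials of degree $3$ in six variables whose cubic part is not a cone. Such an algebra is smoothable exactly when the cubic part lies on a certain irreducible hypersurface of degree $10$ \cite[Thm.~1.1 and the discussion after it]{J}.
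\end{itemize}

\pf{Proof of Theorem \ref{th:sm}}
Let $B\subset\Tsm\times X^n$ be the closure of the set of pairs $(\{x_1,\dots,x_n\},(x_1,\dots,x_n))$ with distinct $x_i$, with its reduced structure. The projection $B\to X^n$ is projective and birational, so the direct image of $\cO_B$ is $\cO_{X^n}$. Each map $a:\{1,\dots,k\}\to\{1,\dots,n\}$ defines a morphism
\[
h_a:B\to(Z/T)^k,\qquad (\xi,x)\mapsto(\xi,x_{a(1)},\dots,x_{a(k)}).
\]
A section $s$ over $\Tsm$ therefore gives sections
\[
s_a=h_a^*s\in\HH^0(X^n,L^{|a^{-1}(1)|}\boxtimes\dots\boxtimes L^{|a^{-1}(n)|}).
\]
They determine $s$ at reduced subschemes, hence everywhere. By the K\"unneth formula, $s_a$ does not depend on $x_l$ if $l$ is not in the image of $a$. Since $\fS_n$ acts on $B$, the $s_a$ with $a$ injective all come from a single element $u(s)\in\HH^0(X,L)^{\otimes k}$. The map $u$ is a left inverse of $p^*$, so it suffices to show that $u$ is injective.

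Suppose $u(s)=0$. We prove $s_a=0$ by descending induction on the size of the image of $a$. If $a$ is not injective, choose $i$ such that the value $a(i)$ is taken at least twice. Since $n\ge k$, there is an $l$ outside the image. Define $a'$ by $a'(i)=l$ and $a'=a$ elsewhere. Then $s_{a'}=0$ by induction. The maps $h_a$ and $h_{a'}$ agree over the diagonal $x_l=x_{a(i)}$, so $s_a$ vanishes on this diagonal. As $s_a$ does not depend on $x_l$, it is zero.\eop

To leave the smoothable component we use:

\begin{lem}\label{lem:restr}
{\rm(a)} Let $\eta_1,\dots,\eta_m$ be smoothable subschemes, possibly overlapping, whose lengths add up to $n$. They are contained in some $\xi\in\Tsm$ whose cycle is the sum of their cycles.

{\rm(b)} Let $s\in N_{n,k}(L)$, $\xi\in T$ and $\eta\subset\xi$. If $\eta$ lies in a smoothable subscheme of length $n$, then the image of $s(\xi)$ in $\HH^0(\eta,L)^{\otimes k}$ is zero.
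\end{lem}

\pf{Proof}
(a) By properness, the tuples $(\eta_1,\dots,\eta_m)$ for which $\xi$ exists form a closed set. It contains the disjoint reduced tuples, which are dense.

(b) On the projective set $\{\xi\in T:\xi\supset\eta\}$, the image of $s(\xi)$ is a regular map to a vector space. It is enough to show that this set is connected. It is the image of the space of chains $\eta=\xi_0\subset\dots\subset\xi_m=\xi$ with steps of length one. Forgetting the last step is a proper surjection with fibres $\PP(\mathcal I_{\xi_{m-1}})$. Such a fibre maps onto $X$ with projective spaces as fibres, so it is connected. We conclude by induction on $m$.\eop

A linear form $\varphi$ on $\HH^0(\xi,L)$ generates a cyclic $\cO_\xi$-submodule of the dual. This submodule is $\HH^0(\xi_\varphi,L)^*$ for a Gorenstein subscheme $\xi_\varphi\subset\xi$. A symmetric tensor is determined by its values on the $\varphi^{\otimes k}$. Lemma \ref{lem:restr} thus shows:
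\begin{equation}\label{eq:gor}
\text{$s\in N_{n,k}(L)^{\fS_k}$ vanishes at $\xi$ if all Gorenstein subschemes of $\xi$ are smoothable.}
\end{equation}

We treat Theorems \ref{th:tens} and \ref{th:sym} together, as cases A and B, with the following data:
\[
\begin{array}{c|cccccc}
 & n_0&k_0&e&r&j&M\\ \hline
\text{A}&8&6&4&2&3&[2,2,2]\\
\text{B}&14&10&6&3&5&\text{trivial}
\end{array}
\]
In both cases $j=n_0-k_0+1$ and $k_0r=je$. A subscheme of length $n_0$ is \emph{exceptional} if it is not smoothable and, in case B, is Gorenstein. By (F2) and (F3) it is then punctual, of embedding dimension $e$ and socle degree $r$. A section of a tensor power of a tautological bundle is \emph{special} if it vanishes at all non-exceptional subschemes and, in case B, is symmetric. Thus the special sections of $(L^{[n_0]})^{\otimes k}$ on $T$ form $N_{8,k}(L)$ in case A and, by \eqref{eq:gor}, $N_{14,k}(L)^{\fS_k}$ in case B.

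Write $\cA=\cO^{[n]}$ for the tautological bundle of algebras. The two theorems rest on four propositions.

\begin{prop}\label{pr:tau}
Let $d\ge e$ and $o\in X$. For some affine neighbourhood $U$ of $o$ there is a special section $\tau$ of $\cA^{\otimes k_0}$ on $U^{[n_0]}_{\red}$ which is nonzero at a subscheme supported at $o$.
\end{prop}

\begin{prop}\label{pr:exact}
The space of special sections of $(L^{[n_0]})^{\otimes k}$ on $T$ is zero for $k<k_0$. For $k=k_0$ it is $\HH^0(X,\Sy^{(j^e)}\Omega\otimes L^{k_0})\otimes M$.
\end{prop}

\begin{prop}\label{pr:scheme}
Let $d\ge4$. For some affine open $U\subset X$ and some $m$ with $2\le m\le8$, the bundle $\cA^{\otimes m}$ on the scheme $U^{[m]}$ has a nonzero section supported on the punctual subschemes.
\end{prop}

\begin{prop}\label{pr:glob}
Give all Hilbert schemes their natural structure, or give all of them their reduced structure. Let $U_1,\dots,U_m\subset X$ be disjoint analytic open sets. For each $a$ let $\tau_a$ be a nonzero section of $\cA^{\otimes k_a}$ on $U_a^{[n_a]}$, supported on the punctual subschemes, with $k_a\ge1$. Suppose $n_1\ge2$, and put $n=\sum n_a$, $k=\sum k_a$. Then for $L$ large, $(\Ln)^{\otimes k}$ has a nonzero global section vanishing on the open set of reduced subschemes. For the reduced structure, this section can be chosen symmetric if the $\tau_a$ are symmetric.
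\end{prop}

\pf{Proof of Theorems \ref{th:tens} and \ref{th:sym}}
Parts (i) follow from (F1)--(F3), \eqref{eq:gor} and Proposition \ref{pr:exact}.

For parts (ii), write $n=an_0+c$ with $0\le c<n_0$. Take $a$ sections given by Proposition \ref{pr:tau}, near distinct points. Near $c$ further points take the section $1$ of $\cA$ in length one. Together these have $n-a(n_0-k_0)$ tensor factors. To reach a larger $k$, multiply the first section by copies of $1$, in the tensor algebra in case A and in the symmetric algebra in case B. It stays nonzero. Now apply Proposition \ref{pr:glob}.

For Theorem \ref{th:tens}(iii), apply Proposition \ref{pr:glob} to the section of Proposition \ref{pr:scheme} and $n-m$ sections $1$ in length one. By Theorem \ref{th:sm}, the resulting section is not in the image of $p^*$.\eop

\pf{Proof of Proposition \ref{pr:tau}}
Let $U\subset X$ be an affine open set and let $z\in\cO(U)$. Write $(y_1,\dots,y_k)$ for a point of $U^k$, and regard functions on $U^k$ as sections of $\cA^{\otimes k}$. Define sections $c_i$ of $\cA^{\otimes k}$ on the scheme $U^{[n]}$ by
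\begin{equation}\label{eq:c}
\sum_{i\ge0}c_it^i=\frac{\det(1-tz\,|\,\cA)}{(1-tz(y_1))\cdots(1-tz(y_k))}.
\end{equation}
We need two lemmas.

\begin{lem}\label{lem:CH}
Suppose that $f\in\cO(U^k)$ vanishes whenever two of its arguments coincide, and that $i>n-k$. Then $fc_i$ vanishes at every smoothable subscheme.
\end{lem}

\begin{lem}\label{lem:P}
There are a polynomial $P(v_1,\dots,v_{k_0})$ in $k_0$ vectors of $\C^e$ and a graded quotient $A$ of $\C[x_1,\dots,x_e]$ of length $n_0$ with the following properties. The polynomial $P$ is homogeneous of degree $r$ in each vector, and homogeneous of degree $j$ in the last coordinates of all the vectors together. It vanishes when two vectors coincide, and it is symmetric in case B. Its image in $A_r^{\otimes k_0}$ is nonzero.
\end{lem}

Choose $U$ with functions $x_1,\dots,x_d$ which are local coordinates centred at $o$. Put
\[
z=x_e,\qquad v=(x_1,\dots,x_{e-1},1),\qquad f=P(v(y_1),\dots,v(y_{k_0})),\qquad \tau=fc_j,
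\]
with $n=n_0$. Since $j>n_0-k_0$, Lemma \ref{lem:CH} shows that $\tau$ is special in case A.

In case B, $\tau$ is symmetric. Let $\xi$ be non-exceptional and let $\varphi$ be a linear form on $\cO_\xi$. Then $\xi_\varphi$ is smoothable. By Lemma \ref{lem:restr}(a) it lies in a smoothable $\xi'$ with the same cycle as $\xi$. The numerator of \eqref{eq:c} depends only on the cycle, so $\langle\tau(\xi),\varphi^{\otimes k_0}\rangle=\langle\tau(\xi'),\varphi^{\otimes k_0}\rangle=0$. Hence $\tau$ is special.

Now embed $\xi=\operatorname{Spec}A$ at $o$ by means of the coordinates. At $\xi$ the numerator of \eqref{eq:c} is $1$. So $c_j=\sum_{|\beta|=j}z^\beta$, where $z^\beta=\prod_l z(y_l)^{\beta_l}$. Write $P=\sum_{|\alpha|=j}P_\alpha z^\alpha$, where $P_\alpha$ involves only $x_1,\dots,x_{e-1}$ and has degree $r-\alpha_l$ in the $l$-th factor. Then $f=\sum P_\alpha$, and
\[
\tau(\xi)=\sum_{|\alpha|=|\beta|=j}P_\alpha z^\beta\ \in A^{\otimes k_0}.
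\]
The terms of multidegree $(r,\dots,r)$ are those with $\alpha=\beta$. Their sum is $P$, so $\tau(\xi)\ne0$.\eop

\pf{Proof of Lemma \ref{lem:CH}}
It suffices to consider a reduced $\xi$ and to evaluate at a point $(y_1,\dots,y_k)$ of $\xi^k$. If two of the $y_l$ coincide, then $f=0$. Otherwise the denominator in \eqref{eq:c} divides the numerator $\prod_{x\in\xi}(1-tz(x))$, and the quotient has degree at most $n-k$.\eop

\pf{Proof of Lemma \ref{lem:P}}
Write $[J]$ for the determinant of the vectors indexed by $J$. It is linear in their last coordinates, and it vanishes when two of them coincide.

In case A take $P=[1234]\,[1256]\,[3456]$. Each index lies in two brackets, and any two indices share a bracket. As an element of $(\Sy^2\C^4)^{\otimes6}$, $P$ is nonzero and invariant under $(12)$, $(34)$ and $(56)$. So it pairs nontrivially with $q_1^{\otimes2}\otimes q_2^{\otimes2}\otimes q_3^{\otimes2}$ for general linear forms $q_1,q_2,q_3$ on $\Sy^2\C^4$. Let $A$ be the algebra with Hilbert function $(1,4,3)$ defined by $(q_1,q_2,q_3)$.

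In case B, start with ten vectors $u_i\in\C^4$ and the determinant $D$ of their squares in $\Sy^2\C^4\simeq\C^{10}$. It is nonzero, alternating, $\SL_4$-invariant and quadratic in each vector. By the first fundamental theorem of invariant theory, $D$ is a combination of products of five brackets, with each index in exactly two of them.

Taking orthogonal complements identifies the Grassmannians $\mathrm{Gr}(4,10)$ and $\mathrm{Gr}(6,10)$. It gives an isomorphism $[J]\mapsto\pm[J^c]$ of their homogeneous coordinate rings, which in degree $i$ commutes with $\sigma\in\fS_{10}$ up to the factor $\operatorname{sgn}(\sigma)^i$. Let $P$ be the image of $D$. It is nonzero and symmetric. In each of its terms every index lies in three of the five brackets, so any two indices share a bracket. Since $P$ is symmetric, $\langle P,\varphi^{\otimes10}\rangle\ne0$ for a general linear form $\varphi$ on $\Sy^3\C^6$. Let $A$ be the apolar algebra of $\varphi$. Its Hilbert function is $(1,6,6,1)$.\eop

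Proposition \ref{pr:exact} and Theorem \ref{th:rc} require a local model. Put $R=\C[x_1,\dots,x_d]/\m^{n+1}$, where $\m=(x_1,\dots,x_d)$, and $V=\m/\m^2$. For $m\le n$ let $H_m$ be the reduced projective scheme of ideals of colength $m$ in $R$. Set
\[
W_{m,q}=\HH^0(H_m,\cA^{\otimes q}),\qquad G=\Aut(R)\ltimes R^\times .
\]
Then $W_{m,q}$ is a finite-dimensional $G$-module, on which $\C^*\subset R^\times$ acts with weight $q$. The reductive quotient of $G$ is $\GL(V)\times\C^*$.

A \emph{frame} at $x\in X$ is an isomorphism $R\simeq\cO_x/\m_x^{n+1}$ together with a generator of $L/\m_x^{n+1}L$. The frames form a principal $G$-bundle over $X$. Each $G$-module $W$ thus gives a vector bundle $\cW$ on $X$, and $\Sy^\lambda V$ with weight $q$ gives $\Sy^\lambda\Omega\otimes L^q$. A frame at $x$ identifies $H_m$ with the set of subschemes of length $m$ supported at $x$. Hence a section of $(L^{[m]})^{\otimes q}$, restricted to punctual subschemes, gives a section of $\cW_{m,q}$.

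\pf{Proof of Proposition \ref{pr:exact}}
If $d<e$ there are no exceptional subschemes, and $\Sy^{(j^e)}\Omega=0$. Assume $d\ge e$ and $k\le k_0$. Let $W\subset W_{n_0,k}$ be the submodule of special sections. We first compute $W$.

Let $V'=V/\langle x_{e+1},\dots,x_d\rangle$, and let $\Aff^e\subset\Aff^d$ be the corresponding subspace. Every exceptional point of $H_{n_0}$ can be moved into $\Aff^e$ by $G$. We examine $s\in W$ on the subschemes of $\Aff^e$.

In case A, the subschemes with Hilbert function $(1,4,3)$ form the Grassmannian of rank three quotients $Q$ of $\Sy^2V'$. On it $\cA=\cO\oplus(V'\otimes\cO)\oplus Q$. A section of $Q^{\otimes i}$ is a $\GL_3$-equivariant polynomial map $\operatorname{Hom}(\Sy^2V',\C^3)\to(\C^3)^{\otimes i}$, homogeneous of degree $i$. By (F2), each component of $s$ is divisible by the Pfaffian. So the components with $i<6$ vanish. For $i=6$, the component is the Pfaffian times a constant
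\[
\rho(s)\in((\C^3)^{\otimes6})^{\SL_3}=M.
\]

In case B, let $\varphi$ run through the linear forms on $\C[x_1,\dots,x_6]/\m^4$ whose cubic part is not a cone. The complement of this set has codimension at least two. So $\varphi\mapsto\langle s(\xi_\varphi),\varphi^{\otimes k}\rangle$ is a polynomial, homogeneous of degree $k$. By (F3) it is divisible by an equation of degree $10$ in the cubic part. It is zero for $k<10$, and for $k=10$ it is this equation times a constant $\rho(s)\in M=\C$. The polynomial determines the tensors $s(\xi_\varphi)$, since the generators of $\cO_{\xi_\varphi}^*$ are dense in it.

In both cases we conclude that $W=0$ for $k<k_0$. Let $k=k_0$. For any exceptional $\xi\subset\Aff^e$, the value $s(\xi)$ lies in $(\m^r\cO_\xi)^{\otimes k}$, and it vanishes if and only if $\rho(s)=0$. In particular
\begin{equation}\label{eq:rho}
\rho(gs)=0\ \text{ for all }g\in G\quad\Longrightarrow\quad s=0.
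\end{equation}

The map $\rho$ is invariant under the unipotent radical of $G$. Indeed, the units in $1+\m$ act trivially on $\m^r\cO_\xi$. If $h\in I_\xi\cap\m^2$, the automorphism $x_l\mapsto x_l+th$ induces the identity on $\xi$. It therefore fixes $\rho$, and the vector field $h\,\partial/\partial x_l$ annihilates $\rho$. As $\xi$ varies, the ideals $I_\xi\cap\m^2$ add up to $\m^2$: their sum contains $\m x_l$ for $l>e$, and also a nonzero $\GL_e$-stable space of quadrics in $x_1,\dots,x_e$. This proves the invariance. The radical is normal, so by \eqref{eq:rho} it acts trivially on $W$.

The hypersurfaces in (F2) and (F3) are $\GL(V')$-stable, and their equations have degree $k_0r=je$ in $V'$. Hence $\rho:W\to(\det V')^j\otimes M$ is equivariant for $\fS_{k_0}$ and for the parabolic subgroup of $\GL(V)$ preserving the quotient $V'$. Frobenius reciprocity, the Borel--Weil theorem and \eqref{eq:rho} give an embedding
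\[
W\subset\Sy^{(j^e)}V\otimes M.
\]
The right side is an irreducible $\GL(V)\times\fS_{k_0}$-module. The left side contains the nonzero vector $\tau_0=\tau|_{H_{n_0}}$ given by Proposition \ref{pr:tau}. So equality holds, and $\cW=\Sy^{(j^e)}\Omega\otimes L^{k_0}\otimes M$.

Finally, push the sheaf of special sections forward by the Hilbert--Chow map to get a coherent sheaf $\mathcal N$ on $\Sy^{n_0}X$. Regard $\cW$ as a sheaf on the small diagonal $X\subset\Sy^{n_0}X$. Restriction gives a map $\mathcal N\to\cW$. It is injective, because $T$ is reduced and exceptional subschemes are punctual. The construction of $\tau$ works with any coordinates at $o$ and any trivialization of $L$. So the image of $\mathcal N$ in the fibre $W$ at $o$ contains the $G\times\fS_{k_0}$-orbit of $\tau_0$, which spans $W$. By Nakayama's lemma, $\mathcal N\simeq\cW$.\eop

\pf{Proof of Proposition \ref{pr:scheme}}
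Take $U$ and $z$ as in case A of Proposition \ref{pr:tau}, and suppose that no such section exists. Tensoring with $1$ is injective. So for $2\le m\le8$ and $q\le m$, every section of $\cA^{\otimes q}$ on $U^{[m]}$ supported on the punctual subschemes is zero.

Put $S_1=\{1,2,3,4\}$, $S_2=\{1,2,5,6\}$ and $S_3=\{3,4,5,6\}$. For $J\subset\{1,\dots,6\}$, call $f\in\cO(U^J)$ \emph{admissible} if it is a linear combination of products $D_1D_2D_3$, where each $D_a$ is a determinant $\det(g_i(y_l))_{i,l\in S_a\cap J}$ with its own functions $g_i\in\cO(U)$. Such an $f$ vanishes when two arguments coincide. Form the $c_i$ with the variables indexed by $J$. We claim that
\begin{equation}\label{eq:claim}
fc_i=0\ \text{ on the scheme }U^{[m]},\quad\text{for $f$ admissible, $m\le8$ and $i>m-|J|$.}
\end{equation}
For $m=8$, $|J|=6$ and $i=3$ this contradicts $\tau\ne0$.

We prove \eqref{eq:claim} by induction on $m$. For $m\le3$ the scheme is smooth and irreducible, and Lemma \ref{lem:CH} applies. Let $m\ge4$. Near a non-punctual subscheme, $U^{[m]}$ is analytically isomorphic to an open subset of $U^{[m_1]}\times U^{[m_2]}$ with $m_1,m_2<m$, and $\cA=\cA_1\times\cA_2$. Consider the factor $\cA_1^{\otimes J_1}\otimes\cA_2^{\otimes J_2}$ of $\cA^{\otimes J}$, where $J=J_1\sqcup J_2$. By Laplace expansion and \eqref{eq:c}, the component of $fc_i$ in this factor is a sum of terms $f_1c_{i_1}\otimes f_2c_{i_2}$, with $f_1,f_2$ admissible and $i_1+i_2=i$. One of the inequalities $i_a>m_a-|J_a|$ holds, so every term vanishes. Thus $fc_i$ is supported on the punctual subschemes. It is therefore zero if $|J|\le m$.

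If $|J|>m$, we must show that $f$ itself vanishes on $U^{[m]}$. Expanding in one variable if necessary, we may assume that $(m,|J|)$ is $(4,5)$ or $(5,6)$. The products $D_1D_2D_3$ define a map of bundles
\[
\Phi:\bigotimes_{a=1}^3\Lambda^{|S_a\cap J|}\cA\longrightarrow\cA^{\otimes J}.
\]
Since $\cO(U)$ generates $\cA$, the case $i=0$ above shows that $\Phi$ is supported on the punctual subschemes. Contracting one input of $\Phi$ with one output gives a map from a globally generated bundle to $\cA^{\otimes m}$, again supported there. By our assumption, all these contractions vanish.

If $m=4$, one of the $S_a$ is contained in $J$. The contraction $\Lambda^4\cA^\vee\otimes\cA\to\Lambda^3\cA^\vee$ is an isomorphism, so $\Phi=0$.

If $m=5$, choose a local basis of $\cA$ and identify $\Lambda^4\cA^\vee$ with $\cA$. Then $\Phi$ is a section of $\cA^{\otimes3}\otimes\cA^{\otimes6}$, and the contractions become, up to sign, the maps $\cA\otimes\cA\to\Lambda^2\cA$. So $\Phi$ is invariant under every exchange of an input with an output. Hence it is symmetric in all nine factors. Every $\omega\in\Lambda^4\C^5$ is decomposable, so $\Phi(\omega,\omega,\omega)$ is the image of $[1234][1256][3456]$ under the sixth tensor power of a map $\Sy^2\C^4\to\cA$. Being symmetric, it is also the image of the symmetrization of this product. That symmetrization is an $\SL_4$-invariant of degree $6$ of a quadratic form in four variables. It is zero, because the discriminant, of degree $4$, generates all such invariants. By polarization, $\Phi=0$.\eop

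\pf{Proof of Proposition \ref{pr:glob}}
In this proof $T$ carries the chosen structure. Let $\mathcal G$ be the direct image of $\cO_{(Z/T)^k}$ on $\Sy^nX\times X^k$. The sections of $\mathcal G\otimes L^{\boxtimes k}$ are those of $(\Ln)^{\otimes k}$. Let $\Sigma$ be the set of pairs $(c,y)$ such that the cycle $c$ is not reduced and has support in $\{y_1,\dots,y_k\}$. It is closed, and finite over $X^k$. Let $\mathcal K\subset\mathcal G$ be the coherent subsheaf of sections supported on $\Sigma$.

The cycles of degree $n_a$ in each $U_a$ form an analytic open subset of $\Sy^nX$, whose preimage in $T$ is $\prod U_a^{[n_a]}$. On this preimage $\tau_1\otimes\dots\otimes\tau_m$ is a nonzero section of $\cA^{\otimes k}$. As a local section of $\mathcal G^{\rm an}$ it is supported on $\Sigma$, because all $k_a\ge1$ and $n_1\ge2$. By GAGA, $\mathcal K\ne0$. In the symmetric case, the symmetrization of this section is nonzero too, since the symmetric algebra of a fibre of $\cA$ is a domain.

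The direct image of $\mathcal K$ on $\Sy^kX$ is therefore nonzero, and in the symmetric case so is its invariant part. If $L$ is ample, $L^{\boxtimes k}$ descends to an ample line bundle on $\Sy^kX$. Serre's theorem gives the required sections.\eop

We turn to the last theorem, which depends on the following estimate of weights.

\begin{lem}\label{lem:weight}
Let $b=\binom{w+d}{d}$. Let $W'\subset W_{m,q}$ be the $G$-submodule of sections whose value at every $\xi\in H_m$ has zero image in $(\cO_\xi/\m^b)^{\otimes q}$. Then every composition factor of $W'$ is of the form $\Sy^\lambda V$, with $\lambda$ a partition of an integer greater than $w$.
\end{lem}

\pf{Proof of Theorem \ref{th:rc}}
We may assume $d\ge2$. By Theorem \ref{th:sm} we must show that any $s\in N_{n,k}(L)$ is zero. Let $\xi\in T$, and let $\varphi_1,\dots,\varphi_k$ be linear forms on $\HH^0(\xi,L)$, each supported at one point. Call a form supported at $x$ \emph{short} if it vanishes on $\m_x^bL$. We prove that
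\[
\langle s(\xi),\varphi_1\otimes\dots\otimes\varphi_k\rangle=0,
\]
for all such data, by induction on the number of $\varphi_i$ which are not short.

If all are short, they factor through a subscheme $\eta\subset\xi$ contained in at most $k$ subschemes defined by ideals $\m_x^b$. These are smoothable, of length $\binom{b+d-1}{d}$ each, so Lemma \ref{lem:restr} applies.

Otherwise let $x$ be the support of a form which is not short. Let $I$ be the set of indices of the forms supported at $x$, and put $q=|I|$. Write $\xi=\xi_x\sqcup\xi'$, where $\xi_x$ is the part at $x$, of length $m$. For a subscheme $\zeta$ of length $m$ disjoint from $\xi'$, contract $s(\zeta\sqcup\xi')$ with the $\varphi_i$, $i\notin I$, and project to $\HH^0(\zeta,L)^{\otimes q}$. Restricting to punctual $\zeta$ gives a section $s'$ of $\cW_{m,q}$ outside the support of $\xi'$. By the induction hypothesis it is a section of $\cW'$. It extends to $X$ because $d\ge2$.

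By Lemma \ref{lem:weight}, $\cW'$ is filtered by bundles $\Sy^\lambda\Omega\otimes L^q$ with $|\lambda|>w$. These are direct summands of $\Omega^{\otimes|\lambda|}\otimes L^q$, so they have no sections. Hence $s'=0$, and taking $\zeta=\xi_x$ completes the induction.

If $X$ is rationally connected, there is a map $g:\PP^1\to X$ with $g^*T_X$ ample. Its deformations with the same property cover a dense subset of $X$ \cite[II.3 and IV.3]{Ko}. On each of them $\Omega^{\otimes v}\otimes L^q$ is a sum of line bundles of degree at most $q\deg g^*L-v$. So $w=\max(0,k\deg g^*L)$ will do.\eop

\pf{Proof of Lemma \ref{lem:weight}}
Let $s\in W'$ be a nonzero vector of weight $\alpha\in\mathbb Z^d$ for the diagonal torus of $\GL(V)$. We must show that all $\alpha_l\ge0$ and that $|\alpha|=\sum\alpha_l>w$.

Let $\gamma$ be a one-parameter subgroup of the torus. It grades $R^{\otimes q}$, and $\gamma(t)s=t^as$ for some $a$. We claim that for every $\xi$, the value $s(\xi)$ is the image of an element of $R^{\otimes q}$ of degree at most $a$. Indeed, the curve of ideals $\gamma(t)I_\xi$ extends to $t=\infty$, since $H_m$ is projective. Over the affine line $\PP^1\setminus\{0\}$, the section $s$ lifts to a polynomial $F(t)=\sum_{i\ge0}t^{-i}F_i$ with $F_i\in R^{\otimes q}$. By equivariance, $s(\xi)$ is the image of $t^a\gamma(t)^{-1}F(t)$ for every $t\in\C^*$. So it is the image of the constant term of this Laurent polynomial. That term is the sum over $i$ of the components of degree $a-i$ of $F_i$, which proves the claim.

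As $H_m$ is reduced, there is a $\xi$ with $s(\xi)\ne0$. Taking for $\gamma$ the dilation of $x_l$ alone gives $\alpha_l\ge0$. Taking the dilation of all the variables shows that every value of $s$ is represented by a polynomial of total degree at most $|\alpha|$.

Since $s\in W'$ and $s(\xi)\ne0$, we have $\m^b\cO_\xi\ne0$. So $\m^{b-1}\cO_\xi/\m^b\cO_\xi$ is nonzero. It is spanned by $(b-1)$-th powers, so some $u\in\m$ gives an embedding $\C[u]/(u^b)\subset\cO_\xi/\m^b$. Consider the substitution
\[
x_l\longmapsto(1+u)^{(w+1)^{l-1}}-1.
\]
It sends the basis $\prod(1+x_l)^{\beta_l}$, $|\beta|\le w$, of $\C[x]_{\le w}$ to $b$ distinct powers of $1+u$. These are independent modulo $u^b$, by the Vandermonde determinant.

Injectivity on $\C[x]_{\le w}$ is an open condition on the images of $x_1,\dots,x_d$ in $\m$. The group $\Aut(R)$ is dense in this affine space of substitutions, and the condition $s(\xi)\neq0$ is open. After moving $\xi$ by a general element of $\Aut(R)$, we may therefore assume both that $s(\xi)\ne0$ and that
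\[
\C[x]_{\le w}\longrightarrow\cO_\xi/\m^b
\]
is injective. If $|\alpha|\le w$, then $s(\xi)$ is represented by an element of $(\C[x]_{\le w})^{\otimes q}$ whose image in $(\cO_\xi/\m^b)^{\otimes q}$ is zero. This element is zero, a contradiction.\eop

\begin{rem}\label{rem:open}
{\rm Corollary \ref{cor:main} leaves two gaps. For $d=3$ the map \eqref{eq:main} is an isomorphism when $k\le n\le11$, because $T$ is then irreducible \cite{DJNT}. We do not know whether this holds for all $n$. For $d=4,5$ the map \eqref{eq:sym} is an isomorphism when $k\le n\le14$, by (F3) and \eqref{eq:gor}, and again we do not know the answer for all $n$. We also do not know whether the lower bounds on $k$ in parts (ii) can be improved in general, or whether \eqref{eq:main} is an isomorphism for large $n$ on every $X$. Our isomorphisms concern the reduced Hilbert scheme and say nothing about nilpotent sections.}
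\end{rem}

\begin{rem}\label{rem:lit}
{\rm On surfaces, Krug \cite{Kr} extended Danila's theorem to products of different vector bundles. Higher cohomology is studied in \cite{S1,S2,Kr} through Haiman's work; see \cite{E} for the failure of Haiman's conjectures in higher dimension. The applications of tautological bundles to secant varieties in \cite{CLPS,AP} take place where $X^{[n]}$ is smooth.

An equation of the variety of $n$-secant planes which does not vanish on the cactus variety gives a nonzero element of $N_{n,k}(L)$; see \cite{GMR,DM} for the separation of these two varieties. Such an element lies in the image of $p^*$, so Theorem \ref{th:sm} forces $k>n$. The sections constructed here have $k\le n$ and are not in that image. On trace identities in connection with secant varieties, see also \cite{AT}.}
\end{rem}

{\bf Note:} The descending induction in the proof of Theorem \ref{th:sm} is that of \cite{D}, which builds on an approach of Le Potier. We have only replaced the blow-up used there by $B$. The passage to Gorenstein subschemes in \eqref{eq:gor} is the standard reduction for cactus varieties \cite{BB}. The two families of non-smoothable algebras are due to Iarrobino and Emsalem \cite{IE}. Their equations of degrees $6$ and $10$ appear in \cite{CEVV} and \cite{J}, and \cite[Prop.~1.2]{J} records the vanishing of the second on sums of nine cubes. Products of brackets in which any two indices meet are used as equations of secant varieties in \cite{BI}.

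\end{document}
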